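\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The recombination tree of a general branching population: a universal scaling limit at the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a supercritical Crump--Mode--Jagers population with Malthusian parameter $\alpha$, in which neutral mutations fall on lifetimes at rate $\theta$ and each creates a new haplotype. When all rates $\theta$ are coupled, the partitions into clonal families of the $N$ individuals alive at time $t$ are nested, and form the recombination tree of the population. Champagnat and Lambert treated splitting trees for one value of $\theta$ at a time, and predicted that this tree passes from a few thick branches to many thin ones at $\theta=\alpha$. We describe this transition for general life laws, under an exponential moment assumption and a spread-out assumption.

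The transition takes place in a window $\theta=\alpha+\lambda/t$, of width $1/\log N$. There the largest families have size $(\log N)^2$ times an explicit function of $\lambda$, with fluctuations of order $\log N$.

When $\theta$ moves by amounts of order $(\log N)^{-2}$, these families converge to a system of particles which start from the atoms of a Cox process and move as independent decreasing L\'evy processes. The motion is explicit and depends only on $\alpha$ and $\lambda$. At $\lambda=0$ its Laplace exponent is $\frac{\alpha}{4}\,q(q\log q-q+1)/(q-1)^2$.

At any larger separation inside the window, the largest families are disjoint, and they are independent given the growth of the population. The most abundant haplotype is therefore replaced at least a constant times $\log N$ times during the transition.
\end{abstract}

\section{Introduction and motivation}

Consider a population whose members live and reproduce independently according to a common law, that is, a \emph{Crump--Mode--Jagers} (CMJ) process. Suppose that it grows at exponential rate $\alpha>0$ and that neutral mutations hit each individual at rate $\theta$ during her life. Every mutation creates a new haplotype, which is passed on to later offspring. The $N$ individuals alive at time $t$ are thus partitioned into \emph{clonal families}. For a clone, a mutation acts as a death. Clones are therefore supercritical, critical or subcritical according as $\theta<\alpha$, $\theta=\alpha$ or $\theta>\alpha$.

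Champagnat and Lambert \cite{CL2} studied the largest families of \emph{splitting trees}, the special case of single births at constant rate. They found sizes of order $N^{1-\theta/\alpha}$, $(\log N)^2$ and $\log N$ in the three regimes, and proved Cox limits in the last two. Their proofs start from an exact formula for the expected frequency spectrum \cite{CL1}, which is specific to splitting trees; see also \cite{CLR}. For general CMJ processes with mutations at birth, Jagers and Nerman \cite{JN} and Ta\"ib \cite{Taib} obtained limit theorems for the oldest families. As noted in \cite{CL2}, the obstacle to a similar theory for the largest families is the lack of tail estimates on the size of a general clone.

The motivation for \cite{CL2} was the detection of positive selection. Sabeti et al.\ \cite{Sabeti} compare the carriers of an allele along an adjacent stretch of chromosome. If the allele is spreading, its carriers can be modelled as a branching population. A recombination inside the stretch then acts as a neutral mutation, at a rate $\theta$ which increases with the length of the stretch. The data are thus a nested collection of partitions indexed by $\theta$. Drawing each family as a branch, with its size as thickness, gives the \emph{recombination tree}. It is predicted in \cite{CL2} that the tree changes from a few thick branches to many thin ones at $\theta=\alpha$, and the description of its structure is proposed there as a goal. The coupling of different rates was later used by Duchamps and Lambert \cite{DL} for the clone of the root, and by Henry \cite{Henry} for the frequency spectrum and haplotype homozygosity. Baur and Bertoin \cite{BB} described a related fragmentation of recursive trees, which corresponds to rates of order $1/t$. To our knowledge, no limit theorem describes the largest families jointly in $\theta$ near $\alpha$, even for the Yule process.

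We prove such a theorem for general CMJ processes. Two scales appear. On the scale $\theta-\alpha\asymp1/t$, the thickness of the tree follows a deterministic profile (Theorem~\ref{thm:shape}). On the finer scale $t^{-2}$, the thickest branches shed side branches and overtake one another, and they converge to an explicit system of L\'evy particles (Theorem~\ref{thm:main}). Beyond that scale they are completely renewed (Theorem~\ref{thm:chaos}). Taking the single value $\theta=\alpha$ extends the critical Cox limit of \cite{CL2} beyond splitting trees. Particle systems of the type that we obtain were introduced by Brown and Resnick \cite{BR} in the Brownian case, and studied by Stoev \cite{Stoev} and by Engelke and Kabluchko \cite{EK} in the L\'evy case. We do not treat fixed $\theta\ne\alpha$, and our centring is a deterministic quantile which we compute only to first order.

The families in question have age of order $t$ and size of order $t^2$. Even for critical Galton--Watson processes, this is just outside the range of the sharp large deviation estimates of Nagaev and Vakhtel \cite{NV}. We avoid such estimates. We first reduce a nonlinear renewal equation to a Riccati equation, a classical device for critical processes (see e.g.\ \cite{Green}), which we use for positive exponents and up to the blow-up time. This yields a law of large numbers for the genealogy of a large family. Resampling one subtree then gives a ratio limit theorem for its size, in the spirit of the pattern arguments of Kesten \cite{Kesten} and Madras \cite{Madras}. The idea of cutting the population into independent subtrees at an intermediate time is taken from \cite{CL2}.

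Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:moments} deals with exponential moments of clones. Section~\ref{sec:expected} gives the asymptotics in expectation, and Section~\ref{sec:law} the convergence in distribution. The lemma on the renewal equation is proved in the appendix.

\section{Model, preliminary facts and main results}
\label{sec:model}

\subsection{Model}

Each individual carries an independent copy of a pair $(V,\xi)$. Here $V\in(0,\infty]$ is her lifetime, and $\xi$ is a locally finite point process on $(0,V]$ whose atoms, possibly multiple, are her ages at childbearing. The dependence between $V$ and $\xi$ is arbitrary. The population starts from one progenitor born at time $0$. Individual $i$ is born at time $\sigma_i$ and is alive on $[\sigma_i,\sigma_i+V_i)$. We set $\mu=\EE\xi$ and assume:
\begin{description}
\item[(A1)] $\mu((0,\infty))>1$, and $\mu$ is spread out, i.e.\ some convolution power of $\mu$ has a nonzero absolutely continuous part.
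\item[(A2)] There are $c,C>0$ such that $\EE e^{c\xi((0,r])}\le e^{C(1+r)}$ for all $r\geq0$.
\end{description}
All supercritical splitting trees satisfy these assumptions. So do supercritical Bellman--Harris processes with a lifetime density and an offspring law with an exponential moment.

Each individual also carries an independent Poisson process on $[0,\infty)\times(0,\infty)$ with Lebesgue intensity. An atom $(r,\vartheta)$ with $r<V$ is a \emph{mark} at age $r$ with \emph{label} $\vartheta$. The pair $(V,\xi)$ together with this Poisson process is the \emph{life} of the individual. The \emph{$\theta$-mutations} are the marks with label at most $\theta$. The \emph{$\theta$-type} of an individual at a given time is the last $\theta$-mutation on her ancestral lineage, or the ancestral type if there is none. A \emph{$\theta$-family} is the set of individuals alive at time $t$ with a given $\theta$-type. Its \emph{age} is the time elapsed since that mutation. As $\theta$ increases, families split, and this is the recombination tree. We use the following notation:
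\begin{itemize}
\item $Z_p(\theta)$ is the size of the $\theta$-family of the mark $p$, defined and nonincreasing for $\theta$ at least the label of $p$;
\item $X^{(1)}_t(\theta)\ge X^{(2)}_t(\theta)\ge\dots$ are the ranked sizes of the $\theta$-families;
\item $L_t(\theta,n)$ is the number of $\theta$-families of size at least $n$;
\item $m_t(\theta)$ is the largest integer $n$ such that the expected number of $\theta$-mutations $p$ with $Z_p(\theta)\ge n$ is at least $1$.
\end{itemize}

\subsection{Preliminary facts}

The letters $c,C$ denote positive constants which do not depend on $t$ and may change from line to line. By (A2) and Jensen's inequality,
\begin{equation}\label{eq:xi}
\EE e^{z\xi((0,r])}\le e^{Cz(1+r)},\qquad 0\le z\le c .
\end{equation}
Hence $\hat\mu(\theta)=\int e^{-\theta r}\mu(dr)$ is finite for $\theta>0$, and there is a unique $\alpha>0$ with $\hat\mu(\alpha)=1$.

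Let $\zeta_\theta$ be the minimum of $V$ and of the age at the first $\theta$-mutation. Let $\xi_\theta$ be the restriction of $\xi$ to $(0,\zeta_\theta]$, and $D_\theta$ its total mass. The \emph{clone} of an individual is the CMJ process started from her and built from the pairs $(\zeta_\theta,\xi_\theta)$. We have $\EE\xi_\theta(dr)=e^{-\theta r}\mu(dr)$. Integrating \eqref{eq:xi} against an exponential law gives $c_0>0$ such that
\begin{equation}\label{eq:D}
\EE e^{c_0(D_\theta+\zeta_\theta)}\le C,\qquad \alpha/2\le\theta\le2\alpha .
\end{equation}
Since $\EE D_\alpha=1$ and $\PP(D_\alpha=0)>0$, the constants
$$
\beta=\int re^{-\alpha r}\mu(dr),\qquad \gamma=\frac{\mathrm{Var}(D_\alpha)}{2\beta},\qquad \kappa=\frac{\gamma\,\EE\zeta_\alpha}{\beta}
$$
are positive and finite.

We use two classical results. Let $U=\sum_{n\ge0}\mu^{*n}$ be the mean measure of birth times, and let $U_\alpha(du)=e^{-\alpha u}U(du)$. This is the renewal measure of a spread-out probability with mean $\beta$ and an exponential moment. Stone's decomposition \cite[Thm.\ VII.2.10]{Asmussen} therefore gives
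\begin{equation}\label{eq:stone}
U_\alpha(du)=\beta^{-1}du+\Delta(du),\qquad |\Delta|([u,\infty))\le Ce^{-cu}.
\end{equation}
In particular $U([0,s])\le Ce^{\alpha s}$.

Next, let $\cG_s$ be generated by the lives of the individuals born by time $s$, and let $\cC(s)$ be the set of their children born after $s$. Given $\cG_s$, the members of $\cC(s)$ start independent copies of the process. By Nerman \cite{Nerman},
\begin{equation}\label{eq:nerman}
\sum_{j\in\cC(s)}e^{-\alpha\sigma_j}\ \text{ is a martingale with mean }1\text{ and a.s.\ limit }W .
\end{equation}
Moreover $W>0$ a.s.\ on the event that infinitely many individuals are born, and $\log N\sim\alpha t$ in probability on that event. The $x\log x$ condition needed here follows from \eqref{eq:D}. We write $\PP^\star=\PP(\cdot\mid W>0)$. By \eqref{eq:stone},
\begin{equation}\label{eq:late}
\EE\sum_{j\in\cC(s)}e^{-\alpha\sigma_j}\ind_{\{\sigma_j>s+u\}}\le U_\alpha([0,s])\int_{(u,\infty)}e^{-\alpha r}\mu(dr)\le C(1+s)e^{-cu}.
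\end{equation}

Finally, for $\alpha'\in(\alpha,2\alpha)$ and $\theta\le2\alpha$,
\begin{equation}\label{eq:second}
\EE\big[(\text{number of $\theta$-mutations before time }s)^2\big]\le C(1+s)^2e^{2\alpha's}.
\end{equation}
Indeed, let $W'_n$ be the sum of $e^{-\alpha'\sigma_i}$ over generation $n$. The branching property gives $\EE W_n'^2\le\hat\mu(2\alpha')\EE W_{n-1}'^2+C\hat\mu(\alpha')^{2n-2}$, so $\sum_nW'_n\in L^2$. At most $e^{\alpha's}\sum_nW'_n$ individuals are born before $s$, and each contributes at most a Poisson$(\theta s)$ number of mutations.

\subsection{Statement of results}

For $\lambda\in\RR$, set $\omega_\lambda(a)=\int_0^ae^{-\lambda b}db$. The function $a\mapsto(1-a)\omega_\lambda(a)$ has a unique maximum on $[0,1]$, at the point $a_\lambda\in(0,1)$ where $\int_0^ae^{\lambda b}db=1-a$. Define
$$
x_\lambda=\alpha(1-a_\lambda)\,\omega_\lambda(a_\lambda),\qquad
J_\lambda(x)=\max_{0<a\le1}\Big\{\alpha(1-a)-\frac{x}{\omega_\lambda(a)}\Big\}.
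$$
In all statements, $t\to\infty$ and $\theta_t$ is deterministic with $t(\theta_t-\alpha)\to\lambda$.

\subsubsection{The shape of the transition}

\begin{thm}\label{thm:shape}
We have $m_t(\theta_t)\sim\kappa x_\lambda t^2$, and the following hold in $\PP^\star$-probability.
\begin{description}
\item[\textmd{(i)}] For $0<x<x_\lambda$, $\ t^{-1}\log L_t(\theta_t,x\kappa t^2)\to J_\lambda(x)>0$.
\item[\textmd{(ii)}] For each $k$, $\ X_t^{(k)}(\theta_t)/t^2\to\kappa x_\lambda$, and the age of this family divided by $t$ tends to $a_\lambda$.
\end{description}
\end{thm}

The function $\lambda\mapsto x_\lambda$ is continuous and decreases from $\infty$ to $0$, and $X^{(1)}_t(\theta)$ is nonincreasing in $\theta$. So $X^{(1)}_t/t^2$ tends to $\infty$ below the window and to $0$ above it. In particular, whatever the life law, the first $\theta$ at which no family has more than $(\log N)^2$ members equals $\alpha+O(1/\log N)$ in probability.

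\subsubsection{The thickest branches}

Set $\ell_t=\kappa\,\omega_\lambda(a_\lambda)\,t$ and
\begin{equation}\label{eq:Phi}
\Phi_\lambda(q)=x_\lambda\int_0^\infty\frac{q\,r\,dr}{(r+q)(r+1)(r+e^{-\lambda a_\lambda})},\qquad q\ge0 .
\end{equation}
At $\lambda=0$ we have $a_0=1/2$, $x_0=\alpha/4$ and $\Phi_0(q)=\frac\alpha4\,q(q\log q-q+1)/(q-1)^2$. Let $S,S_1,S_2,\dots$ be subordinators with $\EE e^{-qS(\tau)}=e^{-\tau\Phi_\lambda(q)}$. Let $\Gamma_1<\Gamma_2<\dots$ be the atoms of a unit Poisson process on $\RR_+$. These objects and $W$ are taken to be independent. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p_k$ be the type of the $k$-th largest $\theta_t$-family, with ties broken by age. For every $n$, under $\PP^\star$ and jointly with $W$,
$$
\Big(\frac{Z_{p_k}(\theta_t+\tau t^{-2})-m_t(\theta_t)}{\ell_t}\Big)_{k\le n,\ \tau\ge0}\ \Longrightarrow\ \Big(\log\frac{W}{\Gamma_k}-S_k(\tau)\Big)_{k\le n,\ \tau\ge0}
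$$
in the Skorokhod space $\DD(\RR_+,\RR^n)$. Jointly with this, the process
$$
\Big(\frac{X^{(k)}_t(\theta_t+\tau t^{-2})-m_t(\theta_t)}{\ell_t}\Big)_{k\le n,\ \tau\geq0}
$$
converges to the process of the $n$ largest values among $\log(W/\Gamma_j)-S_j(\tau)$, $j\ge1$.
\end{thm}

A jump of size $y$ of $S_k$ is a branch point of the recombination tree, where a side branch of thickness $y\ell_t$ leaves the $k$-th thick branch. The initial positions form a Cox process with intensity $We^{-z}dz$. After adding the drift $\tau\Phi_\lambda(1)$, the system is stationary, and given $W$ its maximum is a L\'evy--Brown--Resnick process \cite{Stoev,EK}.

For splitting trees, $\kappa=\alpha/\psi'(\alpha)$ in the notation of \cite{CL2}, and $W$ is exponential under $\PP^\star$. The case $\theta_t=\alpha$, $\tau=0$ is then the Cox limit of \cite[Thm.\ 5.1]{CL2}, where the centring is computed up to $o(t)$.

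\subsubsection{Renewal of the thickest branches}

\begin{thm}\label{thm:chaos}
Let also $t(\theta'_t-\alpha)\to\lambda'\in\RR$, and assume $t^2(\theta'_t-\theta_t)\to+\infty$. Then the convergences of Theorem~\ref{thm:main} at $\theta_t$ and at $\theta'_t$ hold jointly, and the two limits are independent given $W$. For every $n$, with $\PP^\star$-probability tending to $1$, the $n$ largest $\theta'_t$-families are disjoint from the $n$ largest $\theta_t$-families.
\end{thm}

\begin{cor}\label{cor:leader}
\begin{description}
\item[\textmd{(i)}] Let $\theta_t\le\theta'_t$ with $t(\theta'_t-\alpha)\to\lambda'\in\RR$ and $t^2(\theta'_t-\theta_t)\to\tau\in[0,\infty]$. The $\PP^\star$-probability that the largest $\theta_t$-family and the largest $\theta'_t$-family have the same type tends to a limit $\varrho_\lambda(\tau)$. It equals $1$ if $\tau=0$, equals $0$ if $\tau=\infty$, and lies in $(0,1)$ otherwise.
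\item[\textmd{(ii)}] For $\lambda_1<\lambda_2$ there is $c>0$ such that, with $\PP^\star$-probability tending to $1$, the type of the largest $\theta$-family changes at least $ct$ times as $\theta$ runs through $[\alpha+\lambda_1/t,\alpha+\lambda_2/t]$.
\end{description}
\end{cor}

\section{Exponential moments of nearly critical clones}
\label{sec:moments}

From now on $\theta=\theta_t$, and $t$ is large. Mutations, types and families refer to this $\theta$ unless another rate is specified. We write $\omega,a_*,x_*,J,\Phi,\zeta,D,m_t,Z_p$ for $\omega_\lambda,a_\lambda,x_\lambda,J_\lambda,\Phi_\lambda,\zeta_\theta,D_\theta,m_t(\theta),Z_p(\theta)$, and we set
$$
\eta_*=1/\omega(a_*),\qquad \Lambda=\alpha(1-a_*)=\eta_*x_* .
$$
Thus $\ell_t=\kappa t/\eta_*$. The size at time $s$ of the clone of the progenitor is $Z_0(s)$.

\subsection{A preliminary lemma}

For a life and an age $r$, let $n(r)$ be the number of children born at ages in $(r,r+t]$ and before the first mutation following age $r$. A \emph{weight} is a nonnegative measurable function $\phi=\phi_t$ of a life and an age such that
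\begin{equation}\label{eq:weight}
|\phi(r)-1|\le(1+C/t)^{1+n(r)}-1,
\end{equation}
and such that the following finite limit, called its \emph{charge}, exists:
$$
\lim_{t\to\infty}\frac{\gamma t}{\beta}\int_0^\infty\EE[\phi(r)-1;\,r<\zeta]\,dr .
$$
We write $\phi_i$ for $\phi$ evaluated on the life of $i$. For $b>0$ and $\eta<1/\omega(b)$, put
$$
v_b(\eta)=\frac{\eta e^{-\lambda b}}{1-\eta\omega(b)}=\int_0^\infty(e^{\eta y}-1)\,\pi_b(dy),\qquad
\pi_b(dy)=\frac{e^{-\lambda b}}{\omega(b)^2}\,e^{-y/\omega(b)}dy .
$$
Since $\omega(a_*)=\omega(b)+e^{-\lambda b}\omega(a_*-b)$, we have
\begin{equation}\label{eq:blow}
v_b(\eta_*)\,\omega(a_*-b)=1,\qquad 0<b<a_* .
\end{equation}

\begin{lem}\label{lem:riccati}
Let $\phi$ be a weight with charge $\eta\in\RR$, and let $b_0\in(0,1]$ satisfy $\eta\omega(b_0)<1$. Set $w(s)=\EE\prod_i\phi_i(s-\sigma_i)-1$, where $i$ runs over the individuals alive at time $s$ with the ancestral type. Then $\sup_{s\le b_0t}|w(s)|\le C/t$, and
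$$
\gamma t\,w(bt)\to v_b(\eta)\qquad\text{locally uniformly in }b\in(0,b_0].
$$
\end{lem}

The proof is in the appendix. We shall also use the following observation. Suppose that measures $\nu_t$ on $\RR_+$ satisfy
\begin{equation}\label{eq:nu}
\int(e^{\eta y}-1)\,\nu_t(dy)\to v_b(\eta)\qquad\text{for all }\eta<1/\omega(b).
\end{equation}
By convexity the derivatives in $\eta$ converge. Hence $y\,\nu_t(dy)\to y\,\pi_b(dy)$ weakly, and $\nu_t\to\pi_b$ weakly on every interval bounded away from $0$.

The constant weight $e^{\eta/(\kappa t)}$ has charge $\eta$, by the definition of $\kappa$. Lemma~\ref{lem:riccati} therefore gives $\sup_{s\le t}\EE Z_0(s)\le C$ and, for $K>0$,
\begin{equation}\label{eq:yaglom}
\gamma t\,\PP(Z_0(bt)\ge K\kappa t)\to\pi_b([K,\infty))\qquad\text{locally uniformly in }b\in(0,1].
\end{equation}

\subsection{Weights that record subtree sizes}

Fix $b\in(0,1)$ and consider an individual alive at age $r$. Let $Y(r)$ be the number of individuals, alive $bt$ time units later, whose lineage passes through her at age $r$ and meets no mutation afterwards. Put $y(r)=Y(r)/(\kappa t)$. Let $\PP^\circ$ and $\EE^\circ$ denote conditioning on her life. For a nondegenerate compact interval $B\subset(0,\infty)$ and $\varepsilon\in(0,\infty]$, define
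$$
h(r)=\PP^\circ(y(r)\in B),\qquad G^B(r)=\ind_{\{y(r)\in B\}},\qquad G^{B,\varepsilon}(r)=h(r)\ind_{\{y(r)\le\varepsilon\}} .
$$

\begin{lem}\label{lem:weights}
Let $0<\eta<1/\omega(b)$ and $|\rho|\le1$. The function $\phi^\eta=\EE^\circ e^{\eta y}$ is a weight with charge $v_b(\eta)$, and $(\phi^\eta)^2$ is a weight with charge $2v_b(\eta)$. The function $\phi=\EE^\circ e^{\eta y+\rho G}$ is a weight with charge
$$
v_b(\eta)+(e^\rho-1)\int_Be^{\eta y}\pi_b(dy)\quad\text{if }G=G^B,\qquad
v_b(\eta)+\rho\,\pi_b(B)\quad\text{if }G=G^{B,\varepsilon}.
$$
\end{lem}

\paragraph{Proof.}
Given the life, $Y(r)$ is the sum of an indicator and of at most $n(r)$ independent variables distributed as $Z_0(r+bt-u)$, where $u$ runs over ages at childbearing. By Lemma~\ref{lem:riccati} for the constant weight, $\phi^\eta$ satisfies \eqref{eq:weight} for every real $\eta<1/\omega(b)$. Also $\EE^\circ y(r)\le C(1+n(r))/t$, and by Markov's inequality the same bound holds for $h(r)$ and $\PP^\circ(y(r)>\varepsilon)$. For $\eta>0$ we have $|\phi-\phi^\eta|\le Ch\phi^\eta$ for both choices of $G$. So $\phi$ satisfies \eqref{eq:weight}, as does $(\phi^\eta)^2$.

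Let $w$ be associated with the constant weight $e^{\eta/(\kappa t)}$, and let $w=0$ on $(-\infty,0)$. On $\{r<\zeta\}$ we have $n(r)\le D$, and expanding the product gives
$$
\phi^\eta(r)-1=\sum_{u\in\xi_\theta,\ u>r}w(r+bt-u)+O\Big(\big(t^{-2}+t^{-1}\ind_{\{\zeta>bt\}}\big)e^{c_0D/2}\Big).
$$
Integrate over $r<\zeta$, and use \eqref{eq:D} and $\EE\sum_{u\in\xi_\theta}u\to\beta$. By dominated convergence, $\phi^\eta$ has charge $v_b(\eta)$. In other words, the measures
$$
\nu_t=\frac{\gamma t}{\beta}\int_0^\infty\PP(y(r)\in\cdot\,,\ r<\zeta)\,dr
$$
satisfy \eqref{eq:nu}. This gives the charge for $G=G^B$. For $G=G^{B,\varepsilon}$, on $\{r<\zeta\}$,
$$
\phi=\phi^\eta+(e^{\rho h}-1)\,\EE^\circ[e^{\eta y};y\le\varepsilon]=\phi^\eta+\rho h+O(t^{-2}e^{c_0D/2}),
$$
and the term $\rho h$ contributes $\rho\,\nu_t(B)\to\rho\,\pi_b(B)$. Finally, $(\phi^\eta)^2-1=2(\phi^\eta-1)+O(t^{-2}e^{c_0D/2})$ on $\{r<\zeta\}$.\hfill$\Box$

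\subsection{Sums over mutations}

For a mutation $p$ occurring before time $t$, let $a_pt$ be its age at time $t$. Let $\cL_p(s)$ be the set of individuals alive at time $s$ with type $p$. For quantities $F_p$ indexed by these mutations, write
$$
\QQ[F_p]=\EE\sum_pF_p .
$$
Thus $\QQ$ is a finite measure, and $\QQ(Z_p\ge m_t+1)<1\le\QQ(Z_p\ge m_t)$.

If $s=(1-b)t$ and $p$ occurs before $s$, then
\begin{equation}\label{eq:cut}
Z_p=\sum_{i\in\cL_p(s)}Y_i,\qquad Y_i:=Y_i(s-\sigma_i).
\end{equation}
Given $\cG_s$, the $Y_i$ are independent, and each has its law under $\PP^\circ$.

\begin{lem}\label{lem:first}
Let $0\le b\le a'<a''\le1$ and $s=(1-b)t$. Let $\phi$ be a weight whose charge is less than $1/\omega(a''-b)$, and set $\Psi_p=\prod_{i\in\cL_p(s)}\phi_i(s-\sigma_i)$. For any individual, given her birth time, the expected sum of $\Psi_p$ over her own mutations with $b\le a_p\le a''$ is at most $Ct$. Consequently, with $C$ independent of $a'$,
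$$
\QQ[\Psi_p;\,a'\le a_p\le a'']\le Ct\,e^{\alpha(1-a')t}.
$$
\end{lem}

\paragraph{Proof.}
Condition on the life of the individual. Her own factor in $\Psi_p$ is at most $(1+C/t)^{1+\xi((0,2t])}$. The other factors come from the independent clones of her children of type $p$ born by time $s$. These clones are observed after a time at most $(a''-b)t$, so each contributes a mean at most $1+C/t$, by Lemma~\ref{lem:riccati}. The conditional mean of $\Psi_p$ is thus at most $(1+C/t)^{1+2\xi((0,2t])}$, whose expectation is bounded by \eqref{eq:xi}. The number of her mutations before age $t$ is at most a Poisson$(\theta t)$ variable independent of $\xi$. This proves the first claim. For the second, sum over the individuals born by time $(1-a')t$.\hfill$\Box$

\section{Large time asymptotics for the expected number of large families}
\label{sec:expected}

\subsection{The exponential scale}

\begin{lem}\label{lem:upper}
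Assume $X_t/(\kappa t^2)\to x>0$.
\begin{description}
\item[\textmd{(i)}] For every closed $I\subset[0,1]$,
$$
\limsup_{t\to\infty}\frac1t\log\QQ(Z_p\ge X_t,\,a_p\in I)\le\sup_{a\in I}\Big\{\alpha(1-a)-\frac x{\omega(a)}\Big\}.
$$
\item[\textmd{(ii)}] Let $M(u)$ be the expected number of the progenitor's own mutations that have at least $X_t$ carriers at time $u$. For $a\in(0,1]$, we have $\sup_{u\le at}M(u)\le e^{-tx/\omega(a)+o(t)}$.
\item[\textmd{(iii)}] $\PP(Z_0(t)\ge X_t)\to0$.
\end{description}
\end{lem}

\paragraph{Proof.}
Apply Markov's inequality and Lemma~\ref{lem:first}, with $b=0$ and the constant weight $e^{\eta/(\kappa t)}$, and let $\eta\uparrow1/\omega(a'')$. The first claim of that lemma, for an individual born at time $t-u$, gives (ii). The second gives the exponent $\alpha(1-a')-x/\omega(a'')$ for $a_p\in[a',a'']$, and (i) follows by covering $I$ with short intervals. Point (iii) follows from Lemma~\ref{lem:riccati}.\hfill$\Box$
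\bigskip

By (iii) and monotonicity in $\theta$, the ancestral family plays no role in our theorems. We ignore it from now on.

\begin{lem}\label{lem:lower}
If $s_t\le t$, $s_t/t\to a>0$ and $x>0$, then
$$
\liminf_{t\to\infty}\frac1t\log\PP(Z_0(s_t)\ge x\kappa t^2)\ge-\frac{x}{\omega(a)} .
$$
\end{lem}

\paragraph{Proof.}
Let $\Xi_k$ be the size of generation $k$ in the clone. The offspring variable $D$ has mean $1+O(1/t)$, variance bounded below and a bounded third moment. By the Berry--Esseen theorem, there is $k_0\ge4$ such that, for $k_0\le k\le t$, a sum of $k^2$ copies of $D$ is at least $(k+1)^2$ with probability bounded below. Also $\PP(\Xi_{k_0}\ge k_0^2)$ is bounded below, because $\PP(D\ge2)$ is. Hence $\PP(\Xi_k\ge k^2)\ge c_1^k$ for $k_0\le k\le t$ and some $c_1>0$.

The expected number of members of generation $k$ born after time $r_1k$ is at most $(e^{-\alpha r_1/4}\hat\mu(\alpha/2))^k$. This is at most $c_1^k/2$ for a large constant $r_1$. Take $k=\lfloor\delta t\rfloor$, where $\delta>0$ is so small that $a':=a-2r_1\delta>0$. With probability at least $c_1^k/2$, generation $k$ contains $k^2$ individuals born by time $r_1\delta t$.

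Fix $K>0$. By \eqref{eq:yaglom}, each of these individuals independently has at least $K\kappa t$ clonal descendants alive at time $s_t$ with probability at least $\varpi=c_2t^{-1}e^{-K/\omega(a')}$, where $c_2>0$ does not depend on $K$. It suffices that $n=\lceil xt/K\rceil$ of them do so, and this has probability at least $(k^2\varpi/n)^ne^{-2k^2\varpi}$. The lower limit in the statement is therefore at least
$$
\delta\log c_1+\frac xK\Big(\log\frac{c_2\delta^2K}{x}-\frac{K}{\omega(a')}\Big)-2c_2\delta^2e^{-K/\omega(a')}.
$$
Let $K\to\infty$, then $\delta\to0$.\hfill$\Box$

\paragraph{Proof of Theorem~\ref{thm:shape}.}
The function $J$ is continuous and has the sign of $x_*-x$. For $x=x_*$, the maximum defining it is attained only at $a_*$. Lemma~\ref{lem:upper} and Markov's inequality thus give the upper bound in (i), and show that with probability tending to $1$ no family reaches $x\kappa t^2$ when $x>x_*$. They also show that, for every $\delta>0$, there is $x<x_*$ such that with probability tending to $1$ no family with $|a_p-a_*|\ge\delta$ reaches $x\kappa t^2$.

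For the lower bound, let $x<x_*$ and let $a\in(0,1)$ attain the maximum in $J(x)$. Put $s=(1-a)t$ and fix a small $\varepsilon>0$. By \eqref{eq:nerman} and \eqref{eq:late}, with $\PP^\star$-probability tending to $1$, at least $We^{\alpha s}/2$ members of $\cC(s)$ are born before $s+\varepsilon t$. With probability bounded below, an individual has her first child before some fixed age and mutates before that birth. The clone of this child then carries one of her own mutations. By Lemma~\ref{lem:lower}, each of the above members of $\cC(s)$ therefore founds a family of size at least $x\kappa t^2$ with probability at least $\exp(-t(x/\omega(a-2\varepsilon)+\varepsilon))$. These events are independent given $\cG_s$, and the families are distinct. Chebyshev's inequality and $\varepsilon\to0$ complete the proof of (i), and (ii) follows.

Finally, $\QQ(Z_p\ge x\kappa t^2)$ tends to $0$ if $x>x_*$, and by (i) it tends to $\infty$ if $x<x_*$. Hence $m_t\sim\kappa x_*t^2$.\hfill$\Box$
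\bigskip

By Lemma~\ref{lem:upper}(i), we can choose $\delta_t\to0$ such that
\begin{equation}\label{eq:typical}
\QQ(Z_p\ge m_t-t^{3/2},\ |a_p-a_*|>\delta_t)\to0 .
\end{equation}
Let $\cT$ be the set of mutations with $|a_p-a_*|\le\delta_t$, and let $\QQ'$ be the restriction of $\QQ$ to $\{p\in\cT\}$.

\subsection{The genealogy of a large family}

Fix $b\in(0,a_*)$ and $s=(1-b)t$. For $G=G^B$ or $G=G^{B,\varepsilon}$, set
$$
A_p=\sum_{i\in\cL_p(s)}G_i(s-\sigma_i),\qquad \bar A=\frac{x_*\,g}{v_b'(\eta_*)},
$$
where $g=\int_Be^{\eta_*y}\pi_b(dy)$ in the first case and $g=\pi_b(B)$ in the second. We add the superscripts of $G$ to $A_p$ and $\bar A$ when needed.

\begin{lem}\label{lem:lln}
If $X_t=m_t+O(t)$, then
$$
\QQ'\big[\,|A_p/t-\bar A|\,;\ Z_p\ge X_t\big]=o\big(1+\QQ'(Z_p\ge X_t)\big).
$$
\end{lem}

\paragraph{Proof.}
Fix $\delta>0$. For small $\rho\ne0$, put $\eta=\eta_*-\rho g/v_b'(\eta_*)-\delta|\rho|>0$. By Lemma~\ref{lem:weights}, the weight $\EE^\circ e^{\eta y+\rho G}$ has charge
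$$
v_b(\eta_*)-\delta|\rho|\,v_b'(\eta_*)+O(\rho^2)<v_b(\eta_*).
$$
By \eqref{eq:blow}, Lemma~\ref{lem:first} applies with some $a''>a_*$. Conditioning on $\cG_s$ and using \eqref{eq:cut}, we get
$$
\QQ'\big[e^{\eta Z_p/(\kappa t)+\rho A_p}\big]\le e^{\Lambda t+o(t)}.
$$
On $\{Z_p\ge X_t\}$ we have $\eta Z_p/(\kappa t)\ge(\Lambda-\rho\bar A-\delta|\rho|x_*)t+o(t)$. Using both signs of $\rho$, we obtain for a small $\rho>0$
$$
\QQ'\big[e^{\rho|A_p-\bar At|};\ Z_p\ge X_t\big]\le e^{\delta\rho x_*t+o(t)} .
$$
So the contribution of $\{|A_p/t-\bar A|>2\delta x_*\}$ to the integral in the statement is exponentially small. The rest is at most $2\delta x_*\QQ'(Z_p\ge X_t)$, and $\delta$ is arbitrary.\hfill$\Box$

\subsection{A ratio limit theorem}

\begin{prop}\label{prop:tail}
For every $z\in\RR$, $\ \QQ(Z_p\ge m_t+z\ell_t)\to e^{-z}$.
\end{prop}

\paragraph{Proof.}
Let $H(y)=\QQ'(Z_p\ge m_t+y\kappa t)$. By \eqref{eq:typical}, it is enough to show that $H(y)\to e^{-\eta_*y}$. Fix $b\in(0,a_*)$ and $B=[y_1,y_2]$. Given $\cG_s$, the variable $Y_i$ is independent of $Z_p-Y_i$. Hence, for every $X$,
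$$
\QQ'\Big[\sum_{i\in\cL_p(s)}\ind_{\{Y_i/(\kappa t)\in B\}}\ind_{\{Z_p-Y_i\ge X\}}\Big]
=\QQ'\Big[\sum_{i\in\cL_p(s)}h_i(s-\sigma_i)\,\ind_{\{Z_p-Y_i\ge X\}}\Big].
$$
Bounding each side from above and from below yields
\begin{align*}
\QQ'[A_p^B;\,Z_p\ge X+y_2\kappa t]&\le\QQ'[A_p^{B,\infty};\,Z_p\ge X],\\
\QQ'[A_p^{B,\varepsilon};\,Z_p\ge X+\varepsilon\kappa t]&\le\QQ'[A_p^B;\,Z_p\ge X+y_1\kappa t].
\end{align*}
We apply Lemma~\ref{lem:lln} to these four terms. Note that $\bar A^{B,\varepsilon}=\bar A^{B,\infty}>0$ and that $\bar A^B/\bar A^{B,\infty}\in[e^{\eta_*y_1},e^{\eta_*y_2}]$.

Let $y<y'$ and $0<\varepsilon<y'-y$. In the first inequality take $X=m_t+y\kappa t$ and $B=[y'-y-\varepsilon,y'-y]$. In the second take $X=m_t+(y-\varepsilon)\kappa t$ and $B=[y'-y+\varepsilon,y'-y+2\varepsilon]$. We obtain
\begin{align*}
H(y')&\le\big(e^{-\eta_*(y'-y-\varepsilon)}+o(1)\big)H(y)+o(1),\\
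H(y)&\le\big(e^{\eta_*(y'-y+2\varepsilon)}+o(1)\big)H(y')+o(1).
\end{align*}
By the definition of $m_t$, we have $H(0)\ge1-o(1)$, and $H(y')\le1$ for $y'>0$. The second inequality, with $y=0$ and $y'$ small, shows that $H(0)\to1$. The two inequalities, with $y=0$ or $y'=0$, then give the result.\hfill$\Box$

\subsection{The erosion of a large family}

Let $\DD=\DD(\RR_+,\RR)$. For a mutation $p$, define the path
$$
R_p(\tau)=\frac{Z_p(\theta+\tau t^{-2})-m_t}{\ell_t},\qquad\tau\ge0 .
$$
Let $\mathcal F_\theta$ be generated by the genealogy and the marks with label at most $\theta$.

\begin{prop}\label{prop:levy}
For every $K$ and every bounded continuous $F:\DD\to\RR$,
$$
\QQ\Big[\,\big|\EE\big(F(R_p(0)-R_p)\mid\mathcal F_\theta\big)-\EE F(S)\big|\,;\ R_p(0)\ge-K\Big]\to0 .
$$
\end{prop}

\paragraph{Proof.}
We work under the measure $\QQ'(\,\cdot\,;R_p(0)\ge-K)$, whose mass is bounded. By Proposition~\ref{prop:tail}, $Z_p/(\kappa t^2)\to x_*$ in measure. For $0<b<a_p$, let $A^B_p(b)$ be the number of $i\in\cL_p((1-b)t)$ with $Y_i/(\kappa t)\in B$. Define an $\mathcal F_\theta$-measurable measure on $(0,\infty)$ by
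$$
\Pi_p(B)=\int_0^{a_p}\frac{A^B_p(b)}{t}\,db .
$$

Put $d_b=1/\omega(b)-\eta_*$ for $b<a_*$. The measure $e^{\eta_*y}\pi_b(dy)$ is proportional to $e^{-d_by}dy$, and its first moment is $v_b'(\eta_*)$. Hence $\bar A^B=x_*\int_Bd_b^2e^{-d_by}dy$. We also have $A^B_p(b)/t\le Z_p/(\kappa t^2\min B)$. By Lemma~\ref{lem:lln} and bounded convergence, for every compact interval $B\subset(0,\infty)$,
$$
\Pi_p(B)\to\Pi(B):=x_*\int_0^{a_*}\int_Bd_b^2e^{-d_by}\,dy\,db\qquad\text{in measure}.
$$
By \eqref{eq:cut}, the first moments converge as well:
$$
\int y\,\Pi_p(dy)=\frac{a_pZ_p}{\kappa t^2}\to a_*x_*=\int y\,\Pi(dy).
$$
So no mass escapes to $0$ or $\infty$, and $y\,\Pi_p(dy)\to y\,\Pi(dy)$ weakly, in measure. In particular,
$$
\int(1-e^{-q\eta_*y})\,\Pi_p(dy)\to x_*\int_0^{a_*}\frac{q\eta_*d_b}{d_b+q\eta_*}\,db=\Phi(q).
$$
For the last equality, set $r=d_b/\eta_*=\omega(a_*)/\omega(b)-1$. Since $\omega'=1-\lambda\omega$, we have $|db|=\omega(a_*)\,dr/((r+1)(r+e^{-\lambda a_*}))$, which gives \eqref{eq:Phi}.

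Now consider the marks with label in $(\theta,\theta+\tau t^{-2}]$ which fall on the lineages between $p$ and its $Z_p$ carriers. For each such mark, count the carriers descending from it, and let $S_p(\tau)$ be the sum of these counts divided by $\ell_t$. Marks with label above $\theta$ are independent of $\mathcal F_\theta$. So, given $\mathcal F_\theta$, the process $S_p$ is compound Poisson, with Laplace exponent $\int(1-e^{-q\eta_*y})\Pi_p(dy)$. For L\'evy processes, convergence of the marginals implies convergence in $\DD$ \cite[Cor.\ VII.3.6]{JS}. The conditional law of $S_p$ therefore converges in measure to the law of $S$.

The loss $R_p(0)-R_p$ differs from $S_p$ only in that a carrier whose lineage has $n\geq1$ new marks is counted once instead of $n$ times. The number $n$ is Poisson with mean at most $\tau/t$, so $\EE(n-1)^+\le\tau^2/t^2$. The difference $S_p-(R_p(0)-R_p)$ is thus nondecreasing, with conditional mean at most $Z_p\tau^2/(t^2\ell_t)$ at time $\tau$. This tends to $0$ in measure.\hfill$\Box$
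\bigskip

Let $\Theta$ be the measure on $\DD$ defined by $\Theta(f)=\int_\RR e^{-z}\,\EE f(z-S)\,dz$. Call $f:\DD\to[0,\infty)$ a \emph{test function} if it is bounded and continuous and, for some $K$, vanishes on paths starting below $-K$. By Propositions~\ref{prop:tail} and~\ref{prop:levy},
\begin{equation}\label{eq:intensity}
\QQ[f(R_p)]\to\Theta(f)\qquad\text{for every test function }f .
\end{equation}

Let $\theta'>\theta$. Given the positions of the $\theta'$-mutations, their labels are i.i.d.\ uniform on $(0,\theta']$, and they do not affect the $\theta'$-families. Hence
\begin{equation}\label{eq:labels}
\EE\,\#\{p:\ \text{label}\le\theta,\ Z_p(\theta')\ge n\}=\frac{\theta}{\theta'}\ \EE\,\#\{p:\ \text{label}\le\theta',\ Z_p(\theta')\ge n\}.
\end{equation}
Take $\theta'=\theta+\tau t^{-2}$. Since $\QQ(R_p(\tau)\ge z)\to e^{-z-\tau\Phi(1)}$ for every $z$, we deduce that
\begin{equation}\label{eq:shift}
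m_t(\theta+\tau t^{-2})=m_t(\theta)-(\tau\Phi(1)+o(1))\,\ell_t .
\end{equation}

\section{The thickest branches: convergence in distribution}
\label{sec:law}

\subsection{A conditional law of large numbers}

Fix $b\in(0,a_*)$ and $s=(1-b)t$. The set $\cT$ is $\cG_s$-measurable. The path $R_p$ depends only on $\cG_s$ and on the subtrees of the members of $\cC(s)$ born with type $p$. So the paths $R_p$, $p\in\cT$, are independent given $\cG_s$.

\begin{lem}\label{lem:cond}
Let $f\le1$ be a test function vanishing on paths starting below $-K$, and let $P_p=\PP(R_p(0)\ge-K\mid\cG_s)$. Then
$$
\EE\sum_{p\in\cT}P_p^2\to0,\qquad\text{and}\qquad\sum_{p\in\cT}\EE[f(R_p)\mid\cG_s]\to W\,\Theta(f)\quad\text{in probability}.
$$
\end{lem}

\paragraph{Proof.}
For $0<\eta<\eta_*$, Markov's inequality gives $P_p\le e^{-\eta x_*t+o(t)}\prod_{i\in\cL_p(s)}\phi_i^\eta(s-\sigma_i)$. If $2v_b(\eta)<v_b(\eta_*)$, then by \eqref{eq:blow} we may apply Lemma~\ref{lem:first} to the weight $(\phi^\eta)^2$. This yields
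\begin{equation}\label{eq:squares}
\EE\sum_{p\in\cT}P_p^2\le e^{(\Lambda-2\eta x_*)t+o(t)} .
\end{equation}
As $v_b$ is strictly convex and $v_b(0)=0$, some $\eta>\eta_*/2$ is admissible. This proves the first claim.

We prove the second claim first for $b$ close to $a_*$. Put $\delta=(1-a_*)/4$ and $s_0=\delta t$, so that $\alpha\delta=\Lambda/4$. Put $\varepsilon=\Lambda/40$ and $\eta=(\Lambda-\varepsilon)/x_*$. Since $v_b(\eta_*)\to\infty$ as $b\uparrow a_*$, this $\eta$ is admissible for $b$ close to $a_*$. We also require $\alpha(a_*-b)\le\varepsilon$, so that $\alpha s\le(\Lambda+\varepsilon)t$.

\medskip\noindent\emph{Step 1: concentration.}
Call $p\in\cT$ \emph{regular} if $P_p\le e^{-(\Lambda-3\varepsilon)t}$. By \eqref{eq:squares}, the irregular mutations contribute at most $e^{-\varepsilon t+o(t)}$ to the expectation of the sum. The regular mutations of individuals born by time $s_0$ contribute at most $Cte^{\alpha s_0}e^{-(\Lambda-3\varepsilon)t}\to0$.

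For $j\in\cC(s_0)$, let $T_j$ be the sum of $\EE[f(R_p)\mid\cG_s]$ over the regular mutations of $j$ and her descendants. The $T_j$ are independent given $\cG_{s_0}$. By \eqref{eq:second} and \eqref{eq:nerman},
$$
\EE\sum_jT_j^2\le Ce^{-2(\Lambda-3\varepsilon)t}\,e^{2\alpha s+\varepsilon t}\,\EE\sum_je^{-2\alpha\sigma_j}\le Ce^{9\varepsilon t-\alpha s_0}\to0 .
$$
Hence $\sum_jT_j-\sum_j\EE[T_j\mid\cG_{s_0}]\to0$ in $L^2$.

Let $Q(u)$ be the expected sum of $f(R_p)$ over all mutations of a population observed at time $u$ instead of $t$, with the same $\theta$ and the same normalisations. Set $Q(u)=0$ for $u<0$. Restoring the irregular mutations and those outside $\cT$ costs $o(1)$ in $L^1$, by the above and \eqref{eq:typical}. It thus remains to prove that
\begin{equation}\label{eq:goal}
\sum_{j\in\cC(s_0)}Q(t-\sigma_j)\to W\,\Theta(f)\qquad\text{in probability}.
\end{equation}

\medskip\noindent\emph{Step 2: renewal.}
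Let $M^f(u)$ be the contribution to $Q(u)$ of the progenitor's own mutations, and put $\widetilde M(u)=e^{\alpha(t-u)}M^f(u)$. Then
$$
e^{\alpha(t-u)}Q(u)=\int_{[0,u]}\widetilde M(u-u')\,U_\alpha(du').
$$
Apply Lemma~\ref{lem:upper}(ii) on a fine grid of values of $a$. We find that $\widetilde M\le e^{o(t)}$ on $[0,t]$, and that $\widetilde M\le e^{-ct}$ on $[(a_*+\delta)t,t]$. In particular $e^{\alpha(t-u)}Q(u)\le e^{o(t)}$ for all $u\le t$.

Now let $u\in[(1-2\delta)t,t]$, and note that $1-2\delta=a_*+2\delta$. Insert \eqref{eq:stone} in the integral. The contribution of $\Delta$ is at most $Ce^{-ct}$ for $u'\le\delta t$, and at most $e^{o(t)-c\delta t}$ for $u'>\delta t$. So, uniformly in such $u$,
$$
e^{\alpha(t-u)}Q(u)=\frac1\beta\int_0^t\widetilde M(u')\,du'+o(1)=Q(t)+o(1)=\Theta(f)+o(1),
$$
where the last equality is \eqref{eq:intensity}. By \eqref{eq:late}, the individuals $j$ with $\sigma_j>2\delta t$ contribute $o(1)$ in $L^1$ to \eqref{eq:goal}. The claim \eqref{eq:goal} now follows from \eqref{eq:nerman}.

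\medskip\noindent\emph{Step 3: arbitrary $b$.}
Choose $b_1\in(b,a_*)$ for which the result is proved, and put $s_1=(1-b_1)t<s$. Given $\cG_{s_1}$, the variables $\EE[f(R_p)\mid\cG_s]$, $p\in\cT$, are independent, with means $\EE[f(R_p)\mid\cG_{s_1}]$. The expected sum of their conditional variances is at most $\EE\sum_{p\in\cT}P_p^2\to0$.\hfill$\Box$

\subsection{Joint convergence of the largest families}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Let $F$ be a test function, and put $f=1-e^{-F}$. By conditional independence and Lemma~\ref{lem:cond},
\begin{equation}\label{eq:laplace}
\EE\Big[\exp\Big(-\sum_{p\in\cT}F(R_p)\Big)\,\Big|\,\cG_s\Big]=\prod_{p\in\cT}\big(1-\EE[f(R_p)\mid\cG_s]\big)\to e^{-W\Theta(f)}
\end{equation}
in probability. By \eqref{eq:typical}, the restriction to $\cT$ may be dropped. For bounded measurable $g$, we have $\EE[g(W)\mid\cG_s]\to g(W)$ in $L^1$, so we may multiply \eqref{eq:laplace} by $g(W)$ and take expectations. Convergence of Laplace functionals \cite[Ch.\ 4]{Kallenberg} shows that, under $\PP^\star$ and jointly with $W$, the point process $\sum_p\delta_{R_p}$ converges to the Cox process with intensity $W\Theta$. The convergence holds on each set of paths starting above a fixed level.

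The atoms of this Cox process are the paths $\log(W/\Gamma_k)-S_k$. Their starting points are a.s.\ distinct, so we may order the paths by starting point. They have a.s.\ no common jump, so the convergence of $n$ of them holds in $\DD(\RR_+,\RR^n)$. This is the first assertion.

For the second, fix $T$. If $K$ is large, then with probability close to $1$ at least $n$ of the paths $R_p$ stay above $-K$ on $[0,T]$. A family of size below $m_t-K\ell_t$ only produces fragments below that level. The number of other families is tight, and each loses $O(t)$ members in probability over $[0,T]$. The fragments that they shed are thus of size $o(m_t)$. So with probability close to $1$, at every $\tau\le T$, the $n$ largest families are found among the paths $R_p$ starting above $-K$. Ranking finitely many coordinates is a continuous operation, which concludes the proof.\hfill$\Box$

\subsection{Distant values of the mutation rate}

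\paragraph{Proof of Theorem~\ref{thm:chaos}.}
Write $\theta'=\theta'_t$. Let $R'_p$, $\cT'$, $\ell'_t$ and $\Theta'$ be the objects associated with $\theta'$, and let $\widehat S$ and $\widehat\Phi$ be the subordinator and the exponent associated with $\lambda'$. We first show that, for every $K$,
\begin{equation}\label{eq:disjoint}
\QQ\big(R_p(0)\ge-K,\ R'_p(0)\ge-K\big)\to0,
\end{equation}
where $\QQ$ still counts the marks with label at most $\theta$.

Fix $\tau,K'>0$ and put $\theta''=\theta'-\tau t^{-2}$, which exceeds $\theta$ for large $t$. By Proposition~\ref{prop:tail} at $\theta''$, the marks with $Z_p(\theta'')>m_t(\theta'')+K'\ell'_t$ have mass at most $e^{-K'}+o(1)$. Consider any other mark counted in \eqref{eq:disjoint}. By \eqref{eq:shift}, its $\theta''$-family has size at least $m_t(\theta'')-C\ell'_t$, with $C$ depending on $K$ and $\tau$. This family loses at most $(K+K'+\tau\widehat\Phi(1)+o(1))\ell'_t$ members between $\theta''$ and $\theta'$.

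The event $\{R_p(0)\ge-K\}$ is $\mathcal F_{\theta''}$-measurable and has mass $e^K+o(1)$. By Proposition~\ref{prop:levy} at $\theta''$, the upper limit in \eqref{eq:disjoint} is therefore at most
$$
e^{-K'}+e^K\,\PP\big(\widehat S(\tau)\le K+K'+1+\tau\widehat\Phi(1)\big).
$$
As $\tau\to\infty$, the ratio $\widehat S(\tau)/\tau$ tends to $\EE\widehat S(1)$, which exceeds $\widehat\Phi(1)$ by strict concavity. Letting $\tau\to\infty$ and then $K'\to\infty$ proves \eqref{eq:disjoint}.

By \eqref{eq:labels}, the expected number of marks with label in $(\theta,\theta']$ and $R'_p(0)\ge-K$ tends to $0$. We may thus restrict attention to marks with label at most $\theta$. For such a mark, the $\theta'$-family is contained in the $\theta$-family. Hence \eqref{eq:disjoint} gives the disjointness assertion.

Finally, take $b<\min(a_\lambda,a_{\lambda'})$. Given $\cG_s$, the pairs $(R_p,R'_p)$, for $p\in\cT\cup\cT'$ with label at most $\theta$, are independent. Let $F,F'$ be test functions, and put $f=1-e^{-F}$ and $f'=1-e^{-F'}$. Then
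$$
1-e^{-F(R_p)-F'(R'_p)}=f(R_p)+f'(R'_p)-f(R_p)f'(R'_p),
$$
where $F(R_p)$ is read as $0$ if $p\notin\cT$, and $F'(R'_p)$ as $0$ if $p\notin\cT'$. The expected sum of the last terms tends to $0$ by \eqref{eq:disjoint}. Apply Lemma~\ref{lem:cond} at $\theta$ and at $\theta'$. As in \eqref{eq:laplace}, the joint conditional Laplace functional tends to $e^{-W\Theta(f)-W\Theta'(f')}$. We conclude as in the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\paragraph{Proof of Corollary~\ref{cor:leader}.}
For $\tau=\infty$, point (i) follows from Theorem~\ref{thm:chaos}. For $\tau<\infty$, Theorem~\ref{thm:main} gives the limit
$$
\varrho_\lambda(\tau)=\PP\big(\log\Gamma_1+S_1(\tau)<\log\Gamma_j+S_j(\tau)\ \text{ for all }j\ge2\big).
$$
It equals $1$ at $\tau=0$. For $\tau>0$ it is positive, because $\Gamma_1$ can be arbitrarily small, and it is less than $1$, because $S_1(\tau)$ is unbounded.

For (ii), let $I_t(\lambda)$ be the indicator that the largest families at $\alpha+\lambda/t$ and at $\alpha+\lambda/t+t^{-2}$ have different types. Its $\PP^\star$-mean tends to $1-\varrho_\lambda(1)$. The limiting event does not involve $W$, so by Theorem~\ref{thm:chaos} the covariance of $I_t(\lambda)$ and $I_t(\lambda')$ tends to $0$ for $\lambda\ne\lambda'$. By bounded convergence,
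$$
\int_{\lambda_1}^{\lambda_2-1/t}I_t(\lambda)\,d\lambda\to\int_{\lambda_1}^{\lambda_2}(1-\varrho_\lambda(1))\,d\lambda>0\qquad\text{in }L^2(\PP^\star).
$$
Each change of type accounts for a set of $\lambda$ of measure at most $1/t$. The number of changes is thus at least $t$ times the left-hand side.\hfill$\Box$

\appendix
\section{Proof of Lemma~\ref{lem:riccati}}

Put $\chi(s)=(\phi(s)-1)\ind_{\{s<\zeta\}}$ and $g=\EE\chi$. By \eqref{eq:weight},
$$
|\chi(s)|\le\big((1+C/t)^{1+D}-1\big)\ind_{\{s<\zeta\}},
$$
so that $|g(s)|\le Ce^{-cs}/t$ by \eqref{eq:D}. All functions below are defined on $[0,b_0t]$ and extended by $0$ to negative arguments. By the branching property, $w$ solves
\begin{equation}\label{eq:nonlinear}
1+f(s)=\EE\Big[(1+\chi(s))\prod_{u\in\xi_\theta}(1+f(s-u))\Big],
\end{equation}
a priori with values in $[-1,\infty]$. Moreover, $w$ is the smallest solution with $f\ge-1$. Indeed, the right-hand side is monotone in $f$, and we may iterate it from the function equal to $-1$ on $[0,b_0t]$. The $n$-th iterate is the expected product restricted to the event that no member of generation $n$ of the clone is born by time $s$. This increases to $1+w(s)$.

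Define
$$
\mathcal Rf(s)=\EE\Big[(1+\chi(s))\prod_{u\in\xi_\theta}(1+f(s-u))-1-\chi(s)-\sum_{u\in\xi_\theta}f(s-u)\Big].
$$
The renewal measure of $\EE\xi_\theta$ is $U_\theta(du)=e^{-(\theta-\alpha)u}U_\alpha(du)$. So any $f$ with $|f|\le C/t$ and
$$
f=\mathcal Kf:=(g+\mathcal Rf)*U_\theta
$$
solves \eqref{eq:nonlinear}. If $|f|,|f'|\le L/t$, then expanding the products and using \eqref{eq:D} gives
\begin{gather}
\mathcal Rf(s)=\EE\sum_{\{u,u'\}}f(s-u)f(s-u')+O\big(t^{-3}+t^{-2}e^{-cs}\big),\label{eq:quad}\\
|\mathcal Rf(s)-\mathcal Rf'(s)|\le\frac{C_L}{t}\sup_{[0,s]}|f-f'| .\label{eq:lip}
\end{gather}
The sum in \eqref{eq:quad} runs over unordered pairs of clonal children, and the constants depend on $L$.

\medskip\noindent\emph{Step 1: an approximate solution.}
Write $v_b=v_b(\eta)$. It solves the Riccati equation $\partial_bv_b=-\lambda v_b+v_b^2$ with $v_0=\eta$, that is,
$$
v_b=\eta e^{-\lambda b}+\int_0^be^{-\lambda(b-b')}v_{b'}^2\,db' .
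$$
By \eqref{eq:stone}, the bound on $g$ and the definition of the charge, $\gamma t\,(g*U_\theta)(bt)$ is bounded on $[0,b_0]$. It converges to $\eta e^{-\lambda b}$ locally uniformly on $(0,b_0]$. Set
$$
f_0(bt)=(g*U_\theta)(bt)+\frac{v_b-\eta e^{-\lambda b}}{\gamma t}.
$$
Then $\gamma tf_0(bt)$ is bounded and converges to $v_b$ locally uniformly on $(0,b_0]$.

The expected number of pairs in \eqref{eq:quad} tends to $\mathrm{Var}(D_\alpha)/2=\beta\gamma$, and the ages $u,u'$ are at most $\zeta$, which has exponential moments. Hence $t^2\mathcal Rf_0(bt)$ is bounded and converges to $\beta v_b^2/\gamma$ locally uniformly on $(0,b_0]$. Using \eqref{eq:stone} again,
$$
\gamma t\,(\mathcal Rf_0*U_\theta)(bt)\to\int_0^be^{-\lambda(b-b')}v_{b'}^2\,db'\qquad\text{uniformly on }[0,b_0].
$$
In other words, $\sup|\mathcal Kf_0-f_0|=o(1/t)$.

\medskip\noindent\emph{Step 2: an exact solution.}
Choose $L$ with $t|f_0|\le L-1$, and let $\|f\|=t\sup_se^{-Ks/t}|f(s)|$. By \eqref{eq:stone},
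$$
\int_{[0,s]}e^{K(s-u)/t}\,U_\theta(du)\le Ce^{Ks/t}\,(t/K+1).
$$
Together with \eqref{eq:lip}, this shows that $\mathcal K$ is $\frac12$-Lipschitz for this norm on $\{|f|\le L/t\}$, provided the constant $K$ is large enough. That set contains the ball $\{\|f-f_0\|\le e^{-K}\}$. By Step 1, $\mathcal K$ maps this ball into itself for large $t$. It therefore has a fixed point $f$ there, and $\|f-f_0\|\le2\|\mathcal Kf_0-f_0\|\to0$. This $f$ has the two properties claimed for $w$.

\medskip\noindent\emph{Step 3: identification.}
By minimality, $0\le1+w\le1+f\le1+L/t$. Subtract the equations \eqref{eq:nonlinear} for $f$ and $w$. The bounded function $d=f-w\ge0$ satisfies $d\le d*\nu$, where
$$
\nu(du)=\EE\big[(1+C/t)^{1+D}(1+L/t)^D\,\xi_\theta(du)\big].
$$
This is a finite measure with no atom at $0$, so $\nu^{*n}([0,b_0t])\to0$ as $n\to\infty$. Iterating the inequality gives $d=0$, that is, $w=f$.\hfill$\Box$

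\end{document}
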